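\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Tm}{{\rm T_{min}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\title[Prescribed return time and small contact volume]{Global sections with prescribed return time and small contact volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that every closed co-oriented contact manifold of dimension at least three carries a contact form with arbitrarily small volume, with no closed Reeb orbit below a given period, and with a global hypersurface of section whose return time is arbitrarily close to $1$. This extends a theorem of Sa\u glam to dimension three, where his method cannot apply, and strengthens it in every dimension. The main step is an approximation theorem. After a $C^1$-small conformal change, any contact form on a closed three-manifold has a global surface of section with two boundary orbits and with return time in any interval that is compatible with the periods of its closed orbits.
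\end{abstract}
\maketitle

\section{Introduction and the results}
Throughout, $(V,\xi)$ is a closed connected co-oriented contact manifold of dimension $2n+1\geq3$, and contact forms on $(V,\xi)$ induce the given co-orientation. For such a form $\alpha$ we write $R=R_\alpha$ for the Reeb vector field, $\phi^t$ for its flow, $\vol(\alpha)=\int_V\alpha\wedge(d\alpha)^n$ for the contact volume, and $\Tm(\alpha)\in(0,\infty]$ for the infimum of the periods of closed orbits. A \emph{global hypersurface of section} is a compact embedded hypersurface $F\subset V$ such that
\begin{enumerate}[label=(gs\arabic*)]
\item the flow preserves $\partial F$;
\item $R$ is transverse to $F^\circ=F\setminus\partial F$;
\item every orbit outside $\partial F$ meets $F^\circ$ in forward and in backward time.
\end{enumerate}
Its first return time is denoted by $\tau:F^\circ\to(0,\infty)$. Flowing out of $F^\circ$ and applying Stokes' theorem gives
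\begin{equation}\label{stokes}
\vol(\alpha)=\int_{F^\circ}\tau\,(d\alpha)^n,\qquad \int_F(d\alpha)^n=\int_{\partial F}\alpha\wedge(d\alpha)^{n-1}.
\end{equation}

Sa\u glam \cite{Sa20} proved that if $\dim V\geq5$, then for every $\varepsilon>0$ there are $\alpha$ and $F$ with $\tau\geq1$, $\Tm(\alpha|_{\partial F})\geq1$ and $\vol(\alpha)\leq\varepsilon$. His section is a page of a supporting open book. In dimension three no such page can work, since \eqref{stokes} gives $\vol(\alpha)\geq\inf\tau\cdot\Tm(\alpha|_{\partial F})$ for it. Our main result is that the theorem holds in dimension three nevertheless, and that its bounds can be strengthened in all dimensions.

\begin{thm}\label{main}
Let $\dim V\geq3$. For every $\varepsilon>0$ there is a contact form $\alpha$ on $(V,\xi)$ with the following properties.
\begin{itemize}
\item The Reeb flow has a global hypersurface of section $F$ with $1<\tau<1+\varepsilon$.
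\item Every closed Reeb orbit, whether or not it lies in $\partial F$, has period at least $1/\varepsilon$.
\item $\vol(\alpha)\leq\varepsilon$.
\end{itemize}
If $\dim V=3$, then $\partial F$ consists of exactly two closed orbits.
\end{thm}

In dimension three we do not build a special flow to carry the section. Such sections exist near every Reeb flow whose periods allow them. A closed orbit that meets $F^\circ$ has a period which is a sum of return times, and the next theorem says that this is the only obstruction.

\begin{thm}\label{approx}
Let $\alpha_0$ be a contact form on a closed connected three-manifold and let $0<a<b<\infty$. Assume that
\begin{equation}\tag{$*$}
\text{the period of every closed Reeb orbit of $\alpha_0$ lies in }\textstyle\bigcup_{k\geq1}(ka,kb).
\end{equation}
Then for every $\delta>0$ there is a smooth function $f$ with $\|f\|_{C^1}<\delta$ such that the Reeb flow of $(1+f)\alpha_0$ has a global surface of section with $a<\tau<b$. Its boundary consists of exactly two closed orbits, both of period greater than $1/\delta$.
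\end{thm}

For $(a,b)=(T,3T)$, condition $(*)$ says $\Tm(\alpha_0)>T$. So the obvious implication
\[
\tau\geq T\ \text{ and }\ \Tm(\alpha|_{\partial F})\geq T\quad\Longrightarrow\quad\Tm(\alpha)\geq T
\]
has a converse in dimension three, up to a $C^1$-small perturbation and with no loss in the constant. The converse proved in \cite{Sa20} raises the dimension by two. In Section \ref{sharp} we show that $(*)$ is necessary up to endpoints for nondegenerate $\alpha_0$, that $C^1$ cannot be replaced by $C^\infty$, and that Theorem \ref{main} fails with one boundary orbit and in general with constant $\tau$.

In the examples of \cite{Sa20} the boundary $\partial F$ is a contact submanifold. Conditions (gs1)--(gs3) do not require this, and for $\dim V\geq5$ the boundary that we construct for Theorem \ref{main} need not be contact. For contact boundary we have the following.

\begin{thm}\label{binding}
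Let $\dim V\geq5$. There is a binding $K$ of a supporting open book with the following property. For every contact form $\sigma$ on $(K,\xi|_K)$ and every $\varepsilon>0$, there is a contact form $\alpha$ on $(V,\xi)$ with $\alpha|_K=\sigma$ that has a global hypersurface of section $F$ with
\[
\partial F=K,\qquad 1<\tau<1+\varepsilon,\qquad \vol(\alpha)<(1+\varepsilon)\vol(\sigma).
\]
In particular one can also achieve $\Tm(\alpha|_{\partial F})\geq1/\varepsilon$ and $\vol(\alpha)\leq\varepsilon$.
\end{thm}

The factor $1+\varepsilon$ is optimal, because \eqref{stokes} gives $\vol(\alpha)\geq\vol(\sigma)$ for any page with $\tau\geq1$. The corresponding estimate in \cite{Sa20} has the factor $8n$.

We recall the earlier work. Abbondandolo, Bramham, Hryniewicz and Salom\~ao showed that the systolic ratio $\Tm^2/\vol$ is unbounded on the tight three-sphere \cite{ABHS18}, and then on every closed contact three-manifold \cite{ABHS19}. This was extended to higher dimensions in \cite{Sa18,Sa20} and to Bott-integrable forms in \cite{GHS}. Birkhoff sections, which may cover their boundary orbits several times, exist for generic three-dimensional Reeb flows \cite{CM,CDHR} and, by a recent theorem of Cristofaro-Gardiner and Edtmair \cite{CE}, for all of them. Embedded sections exist generically \cite{CHR} but not always \cite{CE}, so a perturbation is needed in Theorem \ref{approx}. Tsang \cite{Ts} found Birkhoff sections with two boundary components for transitive pseudo-Anosov flows. These existence theorems do not prescribe the return time.

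The proof of Theorem \ref{main} is an induction on the dimension, for which we keep track of slightly more than the section. A \emph{rotating pair} for $\alpha$ consists of a smooth function $u:V\to\C$ that vanishes transversely and a $1$-form $\eta$ such that
\[
\imath_Rd\eta=0,\qquad Ru=2\pi i\,\eta(R)\,u .
\]
We call $\rho=\eta(R)$ its \emph{speed}. If $1/b<\rho<1/a$, then $F=u^{-1}([0,\infty))$ is a global hypersurface of section with boundary $u^{-1}(0)$ and $a<\tau<b$. The section in Theorem \ref{approx} will be of this form. We say that $\alpha$ is \emph{$\varepsilon$-good} if $\Tm(\alpha)>1/\varepsilon$, $\vol(\alpha)<\varepsilon$, and $\alpha$ has a rotating pair with $|\rho-1|<\varepsilon$.

\begin{prop}\label{key}
Let $n\geq2$. If every closed contact manifold of dimension $2n-1$ has $\varepsilon$-good forms for all $\varepsilon>0$, then so does every closed contact manifold of dimension $2n+1$.
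\end{prop}

Let us deduce Theorem \ref{main}. If $\dim V=3$, then by \cite{ABHS19} and scaling there is $\alpha_0$ with $\Tm(\alpha_0)>1+1/\varepsilon$ and $\vol(\alpha_0)<\varepsilon$. The intervals $(k,k(1+\varepsilon))$ cover $(1+1/\varepsilon,\infty)$, so $(*)$ holds for $(a,b)=(1,1+\varepsilon)$. In the $C^1$-topology $\vol$ is continuous and $\Tm$ is lower semicontinuous. Hence Theorem \ref{approx} with small $\delta$ proves Theorem \ref{main} in dimension three, and the resulting form is $\varepsilon$-good. Proposition \ref{key} now gives good forms in all dimensions. If $\alpha$ is $\varepsilon'$-good with $\varepsilon'$ small enough, then $(1+\varepsilon')\alpha$ satisfies Theorem \ref{main}.

Theorem \ref{approx} is proved in two steps, without holomorphic curves or open books. We first find a transverse surface, counted with multiplicities, which all orbits meet at the required frequency. This uses markers in the sense of Krieger \cite{Kr}, and boundaries in general position as in Lindenstrauss \cite{Li} and Burguet \cite{Bu}. We then trade the boundary of this surface for two long closed orbits that run side by side. This step is modelled on Fried's gluing of transverse polygons along the flow \cite{Fr}, with a perturbation in place of hyperbolicity. The final averaging goes back to Schwartzman \cite{Sc}. Proposition \ref{key} refines the construction of \cite{Sa20} and combines it with a cyclic suspension $w^N-\delta u$, as in \cite{KN}.

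Two questions remain open in dimensions at least five: whether Theorem \ref{approx} has an analogue, and whether Theorem \ref{main} holds in full with a contact boundary.

\section{Transversals with prescribed frequency}
In this section $\dim V=3$. A \emph{transversal} is a finite disjoint union $S$ of embedded closed discs transverse to $R$. For small $h>0$ the flow embeds the box $Q=S\times[0,3h]$, and on it
\[
\alpha=dt+\lambda,\qquad\lambda=\alpha|_S .
\]
Fix a smooth nondecreasing function $\beta:\R\to[0,1]$ with $\beta=0$ near $(-\infty,0]$ and $\beta=1$ near $[h,\infty)$. For a function $q$ on $S$ that vanishes near $\partial S$, put $\rho_q(p,t)=\beta'(t)q(p)$ on $Q$ and $\rho_q=0$ elsewhere. An orbit that crosses $Q$ over $p$ picks up $q(p)$ in the integral of $\rho_q$.

A \emph{step function} is a function $W:S\to\Z$ that vanishes near $\partial S$, is locally constant outside a finite union $C$ of disjoint embedded circles, and jumps by exactly $1$ across each of them.

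\begin{lem}\label{step}
Let $\alpha$ be nondegenerate and satisfy $(*)$, and put $J=(1/b,1/a)$. Then there are a transversal $S$ with a box $Q$, a step function $W$, continuous functions $w_\pm$ on $S$ vanishing near $\partial S$, and $L>0$ such that
\begin{enumerate}[label=(w\arabic*)]
\item\label{w1} $w_-\leq W\leq w_+$ on $S$, and $w_-+3\leq W\leq w_+-3$ near $C$;
\item\label{w2} the averages of $\rho_{w_-}$ and $\rho_{w_+}$ over every orbit segment of length $L$ lie in $J$.
\end{enumerate}
\end{lem}

\begin{proof}
Condition $(*)$ says that $PJ$ contains an integer for every period $P$. A fixed compact subinterval of $J$ has this property for all large $P$, and there are finitely many closed orbits below any given period. So there is an interval $[c_1,c_2]\subset J$ such that $P\cdot[c_1,c_2]$ contains an integer for every period $P$. Choose $\mu>0$ with $[c_1-3\mu,c_2+3\mu]\subset J$. Let $\gamma_1,\dots,\gamma_l$ be the closed orbits of minimal period $P_j\leq1/\mu$, and choose integers $k_j\in P_j\cdot[c_1,c_2]$.

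\emph{The transversal.} Choose a transversal $S$, and a union $E$ of smaller closed discs in its interior, such that every orbit meets ${\rm int}\,E$ within bounded time and each $\gamma_j$ meets $S$ in a single point $p_j\in{\rm int}\,E$. To obtain them, take one small disc through each $\gamma_j$. The orbits of all points near $\bigcup\gamma_j$ meet these discs. Cover the rest of $V$ by finitely many flow boxes over discs that miss $\bigcup\gamma_j$. Then make all the discs disjoint by subdividing the new ones and pushing the pieces along the flow.

Call a compact subset of ${\rm int}\,S$ \emph{thin} if there is a uniform bound on the number of times that an orbit visits it. A generic embedded circle in ${\rm int}\,S$ is thin. Indeed, it misses the countably many points on closed orbits. The triples of points of ${\rm int}\,S$ on a common orbit form a countable union of surfaces in $({\rm int}\,S)^3$, and these have codimension four. By multijet transversality, no triple of distinct points of a generic circle belongs to them, so every orbit visits the circle at most twice. We may therefore assume that $\partial E$ is thin.

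Let $g:E\to E$ be the first return map and $r$ the return time. The map $g$ is bijective, $r$ is bounded above and away from zero, and both are continuous at $p$ if $p,g(p)\notin\partial E$. The same holds for $g^{-1}$.

Call a function on $E$ \emph{tame} if it takes finitely many values and its extension by zero to $S$ is locally constant outside a thin set. Call a set tame if its indicator function is. If $Z$ is thin, so is $E\cap\phi^{[-c,c]}(Z)$ for any $c$. Hence tameness is preserved by pointwise operations and by composition with $g^{\pm1}$. Covering $E$ by small discs with thin boundary and taking successive differences gives finite tame partitions of arbitrarily small mesh.

Near any point of $E$, the value of $r$ is always that of one of finitely many smooth functions, the hitting times of $S$. On a small enough neighbourhood their ranges are short intervals with disjoint closures. On each piece of a fine tame partition, replace each of these functions by a constant in its range. This gives a tame function $\tilde r>0$ with
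\begin{equation}\label{rtilde}
c_1|\tilde r-r|\leq\mu r .
\end{equation}

\emph{Markers.} Since $r$ is continuous at $p_j$ and $r(p_j)=P_j$, there are disjoint small discs $U_j\subset E$ around $p_j$, with thin boundary, on which $k_j/r\in[c_1-\mu,c_2+\mu]$. Put $U=\bigcup U_j$. The closure of $E\setminus U$ misses all closed orbits of period at most $1/\mu$. By compactness, $E\setminus U$ has a tame partition $B_1,\dots,B_{m}$ such that no orbit returns to the same $B_j$ within time $1/\mu$. Fix an integer $n_1$ with $n_1\inf r\geq1/\mu$ and define
\[
M_0=\emptyset,\qquad M_j=M_{j-1}\cup\Big(B_j\setminus\bigcup_{|i|\leq n_1}g^i(M_{j-1})\Big),\qquad M=M_m .
\]
The set $M$ is tame, and two visits of an orbit to $M$ are at least $1/\mu$ apart in time. For every $p\in E\setminus U$ there is a least $i(p)\in[-n_1,n_1]$ with $g^{i(p)}(p)\in M$.

For $x\in M$ let $y(x)$ be the sum of $\tilde r(g^{-i}x)$ over those $|i|\leq n_1$ for which $g^{-i}x\in E\setminus U$ and $i(g^{-i}x)=i$. Define a tame function $w:E\to\Z_{\geq0}$ by
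\[
w=k_j\ \text{ on }U_j,\qquad w=\lfloor c_1y\rfloor\ \text{ on }M,\qquad w=0\ \text{ elsewhere}.
\]
Consider the visits to $E$ of an orbit segment of length $L$. Below, $O(1)$ is bounded independently of the segment and of $L$. The sum of $r$ over these visits is $L+O(1)$. Each visit to $E\setminus U$ is assigned to exactly one visit to $M$, at most $n_1$ steps away. So the sum of $y$ over the visits to $M$ equals the sum of $\tilde r$ over the visits to $E\setminus U$, up to $O(1)$. Rounding down loses at most $\mu L+1$ in total. Together with \eqref{rtilde} and the choice of $U_j$, this gives
\begin{equation}\label{sumw}
(c_1-2\mu)L-O(1)\leq\sum w\leq(c_2+2\mu)L+O(1).
\end{equation}

\emph{Smoothing the boundary.} Extend $w$ by zero to $S$ and put $\bar w=\max w$. Let $Z$ be a thin set outside which $w$ is locally constant, and let $n_0$ bound the number of visits of an orbit to $Z$. Given $L$, compactness gives an open neighbourhood $\mathcal O\Subset{\rm int}\,S$ of $Z$ that every orbit segment of length $L$ visits at most $n_0$ times. Let $\mathcal O'\Subset\mathcal O$ be a smaller open neighbourhood of $Z$.

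Take a smooth function $\hat w:S\to[0,\bar w]$ equal to $w$ outside $\mathcal O'$, and regular values $e_j\in(j-1,j)$ of $\hat w$ for $1\leq j\leq\bar w$. Then $W=\#\{j:\hat w\geq e_j\}$ is a step function equal to $w$ outside $\mathcal O'$. With a cutoff function $\kappa$ supported in $\mathcal O$ and equal to $1$ near $\overline{\mathcal O'}$, put
\[
w_+=(1-\kappa)w+\kappa(\bar w+3),\qquad w_-=(1-\kappa)w-3\kappa .
\]
These functions are continuous and satisfy \ref{w1}. The integral of $\rho_{w_\pm}$ over a segment of length $L$ differs from $\sum w$ by at most $(n_0+2)(\bar w+3)$. This bound does not depend on $L$ or $\mathcal O$. So \eqref{sumw} gives \ref{w2} if $L$ was chosen large enough.
\end{proof}

\section{Proof of the approximation theorem}
We use two ways of perturbing a contact form $\alpha$ on a three-manifold, one inside a box $Q=S\times[0,3h]$ and one outside it.

\begin{lem}\label{ham}
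Let $A\subset{\rm int}\,S$ be compact and let $H$ be a $C^1$-small function supported in the interior of $A\times[0,3h]$. Then $\alpha+H\,dt$ is a contact form. On $Q$ its Reeb field is a positive multiple of $\partial_t+X_H$, where $\imath_{X_H}d\lambda=d_SH$. There is a diffeomorphism $\chi$ of $V$ with $\chi_*(\alpha+H\,dt)=(1+f)\alpha$, where $f$ is supported in $Q$ and $\|f\|_{C^1}\to0$ as $\|H\|_{C^1}\to0$.
\end{lem}

\begin{proof}
The first two claims are immediate. Let $Y^s$ be the local flow of the vector field $Y$ on $S$ defined by $\imath_Yd\lambda=\lambda$. Put
\[
\chi(p,t)=\big(Y^{-\log(1+H(p,t))}(p),\,t\big)
\]
on $Q$ and $\chi={\rm id}$ elsewhere. This map is $C^1$-close to the identity, so it is a diffeomorphism. Since $(Y^s)^*\lambda=e^s\lambda$ and $\lambda(Y)=0$, we have $\chi^*\alpha=dt+\lambda/(1+H)$ on $Q$. Thus $\alpha+H\,dt=(1+H)\chi^*\alpha$, and we take $f=H\circ\chi^{-1}$.
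\end{proof}

\begin{lem}\label{close}
Let $C\subset{\rm int}\,S$ be a finite union of disjoint circles, $\Gamma\subset C$ a nonempty finite set, and $\varpi$ a cyclic permutation of $\Gamma$. Then there is an arbitrarily $C^1$-small function $f$, vanishing near $Q$, such that $(1+f)\alpha$ has a closed orbit $\ell$ which meets $C\times\{0\}$ exactly in $\Gamma$, in the cyclic order $\varpi$.
\end{lem}

\begin{proof}
Let $Q^+$ be a slightly larger closed box. It is a disjoint union of balls, so $V'=V\setminus Q^+$ is connected. Fix a small $\delta>0$. Call a smooth path $c$ \emph{admissible} if $|\dot c-R|<\delta$ everywhere, and $\dot c=R$ near its ends and near all times at which $c\in Q^+$. Admissible paths can be concatenated.

Let $p\in V'$. For small $s>0$, the points $\phi^{-s}(p)$, $p$ and $\phi^s(p)$ have neighbourhoods $O_-$, $O$ and $O_+$ such that admissible paths lead from any point of $O_-$ to any point of $O$, and from any point of $O$ to any point of $O_+$. By Poincar\'e recurrence, some orbit segment leads from $O_+$ to $O_-$. Hence any two points of $O$ are joined by an admissible path. By connectedness the same holds for any two points of $V'$.

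Extend each segment $\{v\}\times[0,3h]$, $v\in\Gamma$, to an orbit segment with ends in $V'$. Join these segments in the order $\varpi$ by admissible paths. The resulting closed curve has finitely many other passages through $Q^+$. Each can be moved to any nearby orbit segment by a small change of the curve in $V'$. So we may assume that all passages are disjoint and that the additional ones miss $C\times\{0\}$. Since $\dim V=3$, a further small perturbation in $V'$ makes the curve embedded. Call it $\ell$, with parametrization $c$.

The covector field $\vartheta=\imath_{\dot c}d\alpha/\alpha(\dot c)$ along $\ell$ annihilates $\dot c$, has norm $O(\delta)$, and vanishes in $Q^+$. For $X$ normal to $\ell$ put $f(\exp X)=\kappa(|X|/r)\vartheta(X)$, where $\kappa$ is a fixed cutoff function. For small $r$ this function vanishes near $Q$ and satisfies $\|f\|_{C^1}=O(\delta)$, with a constant independent of $\ell$. Along $\ell$ we have $f=0$ and $df=\vartheta$, so
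\[
\imath_{\dot c}\,d\big((1+f)\alpha\big)=-\alpha(\dot c)\,\vartheta+\imath_{\dot c}d\alpha=0 .\qedhere
\]
\end{proof}

We now prove Theorem \ref{approx}. The complement of $\bigcup_k(ka,kb)$ in $[0,\infty)$ is compact, so $(*)$ is an open condition on the contact form. After a $C^\infty$-small conformal change we may replace $\alpha_0$ by a nondegenerate form $\alpha$ that satisfies $(*)$. Take $S,Q,W,C,w_\pm,L$ from Lemma \ref{step}. The averages of $\rho_{w_-}$ are positive, so $W\neq0$ and $C\neq\emptyset$. The functions $\rho_{w_\pm}$ are continuous and $L$ is fixed. Therefore \ref{w2} remains true for the Reeb flow of every form that is $C^1$-close enough to $\alpha$. All perturbations below can be made arbitrarily $C^1$-small, and we take them this small.

\medskip\noindent\textbf{The first boundary orbit.}
Let $C_1,\dots,C_m$ be the components of $C$. Choose disjoint annuli $A_i$ around them on which the second part of \ref{w1} holds, with coordinates $(x,z)\in\R/\Z\times[-z_0,z_0]$ such that
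\[
C_i=\{z=0\},\qquad d\lambda=dx\wedge dz,
\]
and $W$ is larger on the side $z>0$. Put $A=\bigcup A_i$. Let $N$ be a large odd integer. Let $\Gamma$ consist of the points $(j/N,0)$ of all the annuli, and let $\nu$ be the permutation of $\Gamma$ that adds $1/N$ to $x$.

Let $c$ be an $m$-cycle through one point of each $\Gamma\cap C_i$, and put $\varpi=\nu c$. The product of a permutation with a cycle through one point of each of its cycles is cyclic. Both $\nu$ and $\nu^2$ have the sets $\Gamma\cap C_i$ as their cycles, since $N$ is odd. Hence
\begin{equation}\label{cyclic}
\varpi=\nu c\quad\text{and}\quad\varpi\nu=\nu^2(\nu^{-1}c\nu)\quad\text{are cyclic permutations of }\Gamma .
\end{equation}
Apply Lemma \ref{close} to get a form $\alpha'$, equal to $\alpha$ near $Q$, with a closed orbit $\ell$. Decrease $z_0$ so that $\ell$ meets $A\times[0,3h]$ only in $\Gamma\times[0,3h]$.

For $v\in\Gamma$, the holonomy along $\ell$ from $(v,3h)$ to $(\varpi v,0)$ is an area-preserving germ. We make it a translation. Any area-preserving germ fixing $v$ is joined to the identity by a smooth path of such germs: rescale it to its linear part, and use that ${\rm SL}(2,\R)$ is connected. The path is generated by a Hamiltonian that vanishes to second order at $v$. Cutting it off at distance $r$ from $v$ gives a function of $C^1$-norm $O(r)$ that generates the same germ. So there is an arbitrarily $C^1$-small function $H_1$, supported in the interior of $A\times[2h,3h]$, with the following property. For the form $\alpha'+H_1dt$, the holonomy along $\ell$ from $(v,2h)$ to $(\varpi v,0)$ is a translation in the coordinates $(x,z)$.

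Choose discs $D_v\subset A$ centred at the points $v\in\Gamma$, all of the same small radius. The flow carries $D_v\times\{2h\}$ onto $D_{\varpi v}\times\{0\}$ by a translation and sweeps out a tube $\mathcal N_v$. If the radius is small enough, these tubes are embedded and disjoint, and they meet $A\times[0,2h]$ only in their end discs.

\medskip\noindent\textbf{The second boundary orbit.}
Choose $z_1>0$ with $4z_1$ smaller than $z_0$ and than the radius of the discs $D_v$. Let $k(z)$ be a smooth function supported in $(0,4z_1)$ with
\[
|k|\leq1/N,\qquad k=1/N\ \text{ near }z_1,\qquad\textstyle\int k\,dz=0 .
\]
Put $H_2=\beta'(t-h)\int_0^zk$ on $A\times[0,3h]$ and $H_2=0$ elsewhere. Then $\|H_2\|_{C^1}=O(1/N)$, with a constant that depends only on $\beta$ and on the coordinates, which were fixed before $N$. Let
\[
\alpha''=\alpha'+(H_1+H_2)\,dt .
\]
From now on $R$ and $\phi^t$ refer to $\alpha''$. In $Q'=S\times[0,2h]$ the orbits are the curves $t\mapsto(s_t(p),t)$, where
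\[
s_t(x,z)=\big(x+\beta(t-h)k(z),\,z\big)\ \text{ on }A,\qquad s_t={\rm id}\ \text{ outside }A .
\]
Write $s=s_{2h}$. The tubes $\mathcal N_v$ are not affected by $H_2$.

Since $k=0$ near $z=0$, the curve $\ell$ is still a closed orbit. For $v\in\Gamma$ let $v'=v+(0,z_1)$. The orbit of $(v',0)$ passes through $((\nu v)',2h)$ and then through $((\varpi\nu v)',0)$. By \eqref{cyclic}, all the points $(v',0)$ lie on a single closed orbit $\ell'$. Both $\ell$ and $\ell'$ have period at least $Nh$. All holonomies along them between marked points are translations. Hence the complex coordinate $x+iz$, centred at $v$ or at $v'$, extends to a flow-invariant transverse coordinate $\hat\zeta$ on a tubular neighbourhood of $\ell$ or of $\ell'$.

\medskip\noindent\textbf{The angle function.}
On $D_v$ use the coordinate $\zeta=x+iz$ centred at $v$. Fix a cutoff function $\kappa$ supported in $\{|\zeta|<2z_1\}$ and equal to $1$ near the segment $[0,iz_1]$. Put
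\[
\omega=\frac{\kappa(\zeta)}{2\pi}\,{\rm Arg}\,\frac{\zeta-iz_1}{\zeta}\ \text{ on each }D_v,\qquad\omega=0\ \text{ elsewhere on }S,
\]
with ${\rm Arg}\in(-\pi,\pi]$. Then $|\omega|\leq1/2$, and $\omega$ is $1/N$-periodic in $x$. It drops by $1$ when one of the segments $[v,v']$ is crossed in the direction of increasing $x$. Modulo $1$ it is smooth away from the points $v$ and $v'$.

On $A_i$ the function $\omega\circ s-\omega$ mod $1$ has a smooth real lift $e$, given as follows.
\begin{itemize}
\item For $z\leq0$, put $e=0$.
\item For $0<z<z_1$, put $e=\omega\circ s-\omega+j$, where $j$ is the signed number of segments crossed between $x$ and $x+k(z)$.
\item For $z\geq z_1$, put $e=1+\omega\circ s-\omega$.
\end{itemize}
Indeed, $e=0$ near $z=0$ because $s={\rm id}$ there, and $e=1$ near $z=z_1$ because $s$ is the translation by one period there. Also $e=1$ for $z\geq4z_1$, and $|e|\leq2$ because $|k|\leq1/N$.

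Define $\widetilde W$ on $A_i$ by adding $e$ to the value of $W$ on the side $z<0$, and put $\widetilde W=W$ outside $A$. This is a smooth function on $S$. By \ref{w1} it satisfies
\begin{equation}\label{Wtilde}
w_-\leq\widetilde W\leq w_+,\qquad\omega+\widetilde W\equiv\omega\circ s\pmod1 .
\end{equation}

We define two functions with values in $\R/\Z$. The first is
\[
\theta_1(p,t)=\big(\omega+\beta(t)\widetilde W\big)\big(s_t^{-1}(p)\big)\ \text{ on }Q',\qquad\theta_1=0\ \text{ outside }Q'.
\]
By \eqref{Wtilde}, it equals $\omega(p)$ both near the bottom and near the top of $Q'$. The second function $\theta_2$ is defined on each tube $\mathcal N_v$, without its end discs, by transporting $\omega$ from $D_v\times\{2h\}$ along the flow. It is zero elsewhere. The holonomy of the tube is a translation, so the transported function arrives at $D_{\varpi v}\times\{0\}$ as $\omega$.

The jumps of $\theta_1$ and $\theta_2$ across the end discs therefore cancel, and $\theta=\theta_1+\theta_2$ is smooth on $V\setminus(\ell\cup\ell')$. Along orbits, $\theta$ changes only through the factor $\beta(t)$. This factor varies only for $0<t<h$, where $s_t={\rm id}$ and $R=\partial_t$. Hence
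\begin{equation}\label{rate}
R\theta=\rho_{\widetilde W}.
\end{equation}
Near $\ell'$ and $\ell$ we have $\theta=\pm\frac1{2\pi}\arg\hat\zeta+\psi$, with opposite signs on the two orbits, where $\psi$ is a smooth $\R/\Z$-valued function on the whole tubular neighbourhood.

\medskip\noindent\textbf{The section.}
Put $u=\varrho\,e^{2\pi i\theta}$. Here $\varrho$ is a function of $|\hat\zeta|$ in the two tubular neighbourhoods and is constant outside them. It equals $|\hat\zeta|$ near $\ell\cup\ell'$ and is positive elsewhere. Then $u$ is smooth and vanishes transversely along $\ell\cup\ell'$. Put $\eta=d\theta$ outside the tubular neighbourhoods, and inside them put
\[
\eta=d\psi\pm\frac1{2\pi}\,\kappa_1(|\hat\zeta|)\,d\arg\hat\zeta ,
\]
where $\kappa_1$ vanishes near $0$ and equals $1$ near the boundary. Since $\hat\zeta$ is invariant, \eqref{rate} shows that $(u,\eta)$ is a rotating pair with speed $\rho=\rho_{\widetilde W}$.

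Finally, let
\[
G=\frac1L\int_0^L(L-t)\,\rho\circ\phi^t\,dt,\qquad\text{so that}\qquad\rho+RG=\frac1L\int_0^L\rho\circ\phi^t\,dt .
\]
Then $(ue^{2\pi iG},\eta+dG)$ is a rotating pair with speed $\rho+RG$. By \eqref{Wtilde} we have $\rho_{w_-}\leq\rho\leq\rho_{w_+}$, so \ref{w2} shows that this speed lies in $(1/b,1/a)$. Hence $\alpha''$ has a global surface of section with boundary $\ell\cup\ell'$ and $a<\tau<b$.

By Lemma \ref{ham}, a diffeomorphism takes $\alpha''$ to a $C^1$-small conformal multiple of $\alpha'$. It carries the rotating pair along and preserves all periods. Taking $N$ large, so that in particular $Nh>1/\delta$, completes the proof of Theorem \ref{approx}.\qed

\section{Proof of the key proposition}
Let $n\geq2$, and let $\mathbb D$ be the closed unit disc with coordinate $w=re^{2\pi i\theta}$. We use Giroux's theorem \cite[Theorem 10]{Gi02}, \cite{Gi20} in the following form, which is worked out in \cite[Section 3]{Sa20}.

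\begin{thm}\label{giroux}
There are a contact submanifold $K\subset V$ with a tubular neighbourhood $K\times\mathbb D$, a fibration $\theta:V\setminus K\to\R/\Z$ extending the angular coordinate, and a contact form $\alpha_0$ on $(V,\xi)$ such that $d\theta(R_{\alpha_0})>0$ on $V\setminus K$ and
\[
\alpha_0=f_0(r)\sigma_0+g_0(r)\,d\theta\quad\text{on }K\times\mathbb D .
\]
Here $\sigma_0$ is a contact form on $K$. For $r>0$ we have $f_0,g_0>0$, $f_0'<0$ and $g_0'\geq0$. Near $r=0$ the functions $1-f_0$ and $g_0$ are positive multiples of $r^2$, and near $r=1$ the function $g_0$ is constant.
\end{thm}

\noindent\textbf{Prescribing the form on the binding.}

\begin{lem}\label{collar}
Let $\sigma$ be a contact form on $(K,\xi|_K)$ and let $0<a<T<b$. There is a contact form $\alpha_1$ on $V$ such that
\[
\alpha_1=(1-r^2)\sigma+Tr^2d\theta\ \text{ near }K,\qquad1/b<d\theta(R_{\alpha_1})<1/a\ \text{ on }V\setminus K,
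\]
and $\vol(\alpha_1)<b\,\vol(\sigma)$. Its kernel is taken to $\xi$ by a diffeomorphism that fixes $K$ pointwise.
\end{lem}

\begin{proof}
Let $V_0=V\setminus(K\times{\rm int}\,\mathbb D)$. Consider the smooth $1$-forms on $V$ that are equal to
\[
\Phi(q,r)\,\sigma_0+G(r)\,d\theta\ \text{ on }K\times\mathbb D,\qquad s\alpha_0+s'd\theta\ \text{ on }V_0,
\]
and satisfy the following conditions. The constants satisfy $s>0$ and $s+s'd\theta(R_{\alpha_0})>0$ on $V_0$. We have $\Phi>0$ and $G'\geq0$, and $\partial_r\Phi<0<G$ for $r>0$. Near $r=0$, $G$ is a positive multiple of $r^2$.

These forms make up a convex set that contains $\alpha_0$. They are all contact, since on the two pieces their volume forms are
\[
n\Phi^{n-1}(\Phi G'-G\partial_r\Phi)\,\sigma_0\wedge(d\sigma_0)^{n-1}\wedge dr\wedge d\theta,\qquad s^n\big(s+s'd\theta(R_{\alpha_0})\big)\,\alpha_0\wedge(d\alpha_0)^n .
\]
Their kernels agree along $K$, so Gray's isotopy fixes $K$. It suffices to find $\alpha_1$ in this set.

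Choose $T_0\in(a,T)$ and a smooth concave function $\gamma$ on $(0,1]$ with $\gamma=T_0$ near $0$ and $\gamma(y)=T(1-y)$ near $1$. Then $\gamma(y)-y\gamma'(y)$ is nondecreasing from $T_0$ to $T$. Choose $f:[0,1/2]\to(0,1]$ with $f=1-r^2$ near $0$, with $f'<0$ for $r>0$, and with $f(1/2)$ so small that $\gamma=T_0$ near $f(1/2)$. Define $\alpha_1$ on three pieces.
\begin{itemize}
\item On $\{r\leq1/2\}$, put $\alpha_1=f\sigma+\gamma(f)\,d\theta$. Here $1/d\theta(R)=\gamma(f)-f\gamma'(f)\in[T_0,T]$.
\item On $\{1/2\leq r\leq1\}$, put $\alpha_1=\Phi\sigma_0+T_0\,d\theta$. Here $\Phi$ continues $f\sigma/\sigma_0$, has $\partial_r\Phi<0$, and equals $sf_0$ near $r=1$. Such a function exists for all small $s>0$. On this piece $R=\partial_\theta/T_0$.
\item On $V_0$, put $\alpha_1=s\alpha_0+(T_0-sg_0(1))\,d\theta$. Here $R$ is a multiple of $R_{\alpha_0}$, and $1/d\theta(R)=T_0-sg_0(1)+s/d\theta(R_{\alpha_0})$. This tends to $T_0$ uniformly as $s\to0$.
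\end{itemize}
For small $s$ the bounds on $d\theta(R)$ hold. So a page is a global hypersurface of section with $a<\tau<b$, and \eqref{stokes} gives the volume bound.
\end{proof}

Taking $(a,b)=(1,1+\varepsilon)$ proves the first part of Theorem \ref{binding}. The last part follows by choosing $\sigma$ according to Theorem \ref{main} on each component of $K$.

\medskip\noindent\textbf{Matching the rotation near the binding.}
We now prove Proposition \ref{key}. Let $0<\varepsilon<1/2$ and fix an integer $N>2/\varepsilon$. By hypothesis, applied to each component of $K$, there is a contact form $\sigma$ on $K$ with
\[
\Tm(\sigma)>1/\varepsilon,\qquad\vol(\sigma)<\varepsilon/(2N),
\]
and with a rotating pair $(u,\eta)$ whose speed satisfies $|\rho-1|<\varepsilon$. We pull $u$, $\eta$ and $\rho$ back to $K\times\mathbb D$. Lemma \ref{collar} with $T=N$, $a=N/(1+\varepsilon)$ and $b=N/(1-\varepsilon)$ gives a form $\alpha_1$ with $\vol(\alpha_1)<\varepsilon$ and $|Nd\theta(R_{\alpha_1})-1|<\varepsilon$.

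Put $y=r^2$. Let $c(y)$ be a function supported in $[0,y_0)$ with $c(y)=y$ near $0$ and $|c'|\leq1$, and define
\[
\alpha=\alpha_1-c(y)(\eta-\sigma).
\]
The correction has $C^1$-norm $O(\sqrt{y_0})$. So for small $y_0$ the form $\alpha$ is contact, its kernel is isotopic to $\xi$, and $\vol(\alpha)<\varepsilon$. On $\{y<y_0\}$ we have
\[
d\alpha=(1-y+c)\,d\sigma-c\,d\eta+dy\wedge\big(Nd\theta-\sigma-c'(\eta-\sigma)\big).
\]
Since $\imath_{R_\sigma}d\eta=0$, the kernel of this form is spanned by
\[
X=R_\sigma+\frac{1+c'(y)(\rho-1)}{N}\,\partial_\theta,\qquad\text{and}\qquad\alpha(X)=1+(yc'-c)(\rho-1)=1+O(y_0).
\]
Hence, for small $y_0$, the Reeb field $R$ of $\alpha$ satisfies
\begin{equation}\label{slow}
|Nd\theta(R)-1|<\varepsilon\quad\text{on }V\setminus K .
\end{equation}
It preserves $r$ on $\{y<y_0\}$. On a smaller tube $U=\{r<r_1\}$, where $c(y)=y$, it equals $R_\sigma+(\rho/N)\partial_\theta$. In particular $\rho'=Nd\theta(R)$ equals $\rho$ on $U\setminus K$ and extends smoothly to $V$.

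Closed orbits in $K$ have period greater than $1/\varepsilon$ by the choice of $\sigma$. By \eqref{slow}, all other closed orbits have period greater than $N/(1+\varepsilon)>1/\varepsilon$. So $\Tm(\alpha)>1/\varepsilon$.

\medskip\noindent\textbf{The new rotating pair.}
Let $\varrho$ be a function of $r$ that equals $r$ on $U$, is positive off $K$, and is constant outside $\{y<y_0\}$. Let $\kappa(r)$ be supported in $[0,r_1)$ and equal to $1$ on $[0,r_1/2]$. For small $\delta>0$ put
\[
u'=\varrho^Ne^{2\pi iN\theta}-\delta\kappa(r)u .
\]
All zeros of $u'$ lie in $\{r<r_1/2\}$, where $u'=w^N-\delta u$. They are transverse. If $w\neq0$ this is seen by varying $w$, and if $w=0$ it holds because $u$ vanishes transversely on $K$. Both terms of $u'$ rotate with the same speed, so $Ru'=2\pi i\rho'u'$ on $V$. In particular $|u'|$ is invariant.

Let $\kappa_1$ be a function that vanishes near $0$ and equals $1$ on $[\delta',\infty)$, where $\delta'$ is so small that $\{|u'|\leq\delta'\}\subset U$. Put
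\[
\eta'=\frac1{2\pi}\kappa_1(|u'|)\,d\arg u'+\big(1-\kappa_1(|u'|)\big)\eta .
\]
On $U$ we have $\imath_Rd\eta=0$, and both $\eta$ and $\frac1{2\pi}d\arg u'$ take the value $\rho'$ on $R$. Therefore $\eta'(R)=\rho'$ and $\imath_Rd\eta'=0$ on $V$. Thus $(u',\eta')$ is a rotating pair, and $|\rho'-1|<\varepsilon$ by \eqref{slow}. After applying Gray's theorem, $\alpha$ is an $\varepsilon$-good form on $(V,\xi)$.\qed

\section{Sharpness in dimension three}\label{sharp}

\noindent\textbf{Two boundary orbits are needed.}
Orient $F$ by $d\alpha$. If every boundary orbit is oriented by the flow, then \eqref{stokes} gives $\vol(\alpha)\geq\inf\tau\cdot\Tm(\alpha|_{\partial F})$. Since $\int_Fd\alpha>0$, this is always the case when $\partial F$ is connected. So for $\varepsilon<1$ the section in Theorem \ref{main} must have boundary orbits of both signs.

\medskip\noindent\textbf{Condition $(*)$ is necessary up to endpoints.}
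Suppose that $\alpha_0$ is nondegenerate and that the conclusion of Theorem \ref{approx} holds for every $\delta$. A closed orbit of period $P$ gives an isolated fixed point of index $\pm1$ of a local return map. It therefore persists under $C^1$-small changes of the form, with period close to $P$. For small $\delta$ the new orbit is too short to lie in $\partial F$, so its period is a sum of return times. Letting $\delta\to0$ gives $P\in[ka,kb]$ for some $k\geq1$.

\medskip\noindent\textbf{Theorem \ref{approx} fails in the $C^\infty$-topology.}
Take $\alpha_0=\cos z\,dx+\sin z\,dy$ on $\R^2/\Z^2\times\R/4\pi\Z$. All periods are at least $1$, so $(*)$ holds for $(a,b)=(1/2,2)$. Let $v=(\cos z_*,\sin z_*)$ have Diophantine slope. By Moser's twist theorem \cite{Mo}, every $C^\infty$-close form has invariant tori near $z=z_*+j\pi$, for $j=0,1,2,3$. They carry no closed orbits, and their asymptotic directions are $(-1)^jv$.

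These tori cut $V$ into four invariant copies of $T^2\times[0,1]$. If one of them contained no boundary orbit of a global surface of section $F$, then intersection with $F$ would define a class in $H^1(T^2;\R)$ that is positive on both $v$ and $-v$. Hence $F$ has at least four boundary components.

\medskip\noindent\textbf{The return time cannot be constant in general.}
Suppose that $\tau$ is constant. Then the return map $\Upsilon$ preserves $\lambda=\alpha|_{F^\circ}$, and hence the vector field $Y$ with $\imath_Yd\lambda=\lambda$. We claim that the flow has zero topological entropy.

Otherwise, by Katok's horseshoe theorem and its version for flows \cite{Ka,LY}, there are infinitely many hyperbolic closed orbits with transverse homoclinic orbits. One of them avoids $\partial F$. It gives a hyperbolic periodic point $p$ of $\Upsilon$ and a transverse homoclinic point $q$. The vector $Y(q)$ stays bounded under all iterates of $d\Upsilon$, so it is tangent to both invariant curves through $q$ and must vanish. Thus $Y$ vanishes on the orbit of $q$, which accumulates at $p$ along both the stable and the unstable direction. It follows that $Y(p)=0$ and $dY(p)=0$. This contradicts $\mathcal L_Yd\lambda=d\lambda$.

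On the unit cotangent bundle of a closed surface of genus at least two, every Reeb flow has positive entropy \cite{MS}. There the inequality $1<\tau<1+\varepsilon$ in Theorem \ref{main} cannot be replaced by $\tau\equiv1$.

\end{document}
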